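\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}

\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}

\title[Relative commutator subgroups via the highest root]
{Relative commutator subgroups in Chevalley groups\\ via the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazrat, Vavilov and Zhang found generators for the commutator subgroup
$[E(\Phi,R,I),E(\Phi,R,J)]$ of two relative elementary subgroups in a
Chevalley group of rank at least $2$ over a commutative ring. We give a
short proof of their theorem under the original hypotheses. The point is
that a highest root element commutes with the upper unitriangular group
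$U$, while conjugation by $U$ alone already produces $E(\Phi,R,J)$ from
the root elements of level $J$. This leads directly to the sharper
theorem of Vavilov and Zhang, in which commutators are needed for just one
long root. Only textbook properties of root elements are assumed. The
level computation and the Stein--Tits--Vaserstein theorem are proved on
the way, and the standard commutator formula is not used.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ is a commutative ring with $1$, and $G(\Phi,R)$ is a
Chevalley group whose root system $\Phi$ is reduced, irreducible and of
rank at least $2$. For a root $\alpha$ and an ideal $I$ of $R$ put
$$
X_\alpha(I)=\{x_\alpha(\xi)\mid \xi\in I\},\qquad
E(\Phi,I)=\langle X_\alpha(I)\mid\alpha\in\Phi\rangle .
$$
Thus $E(\Phi,R)$ is the elementary group. The normal closure of
$E(\Phi,I)$ in it is the relative elementary group $E(\Phi,R,I)$. We write
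$$
z_\alpha(\xi,\eta)=x_{-\alpha}(\eta)x_\alpha(\xi)x_{-\alpha}(-\eta),
\qquad
y_\alpha(\xi,\zeta)=[x_\alpha(\xi),x_{-\alpha}(\zeta)].
$$
For one ideal the generation problem has a classical answer
\cite{Stein,Tits,Vas}.

\begin{The}[Stein--Tits--Vaserstein]\label{T:STV}
The elements $z_\alpha(\xi,\eta)$ with $\alpha\in\Phi$, $\xi\in I$,
$\eta\in R$ generate the group $E(\Phi,R,I)$.
\end{The}

For two ideals we make the following assumption, in which $\rB_2$ is
counted as $\rC_2$.
\begin{itemize}
\item[$(*)$] If $\Phi=\rC_2$ or $\rG_2$, then no residue field of $R$ has
two elements. If $\Phi=\rC_l$, $l\ge2$, then
$\theta\in\theta^2R+2\theta R$ for every $\theta\in R$.
\end{itemize}
Our aim is a simple proof of the main result of \cite{HVZ}, which consists
of Theorems~2 and~3 in the arXiv version of that paper.

\begin{The}[Hazrat--Vavilov--Zhang]\label{T:HVZ}
Assume $(*)$, and let $I,J$ be ideals of $R$. For $\alpha\in\Phi$,
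$\xi\in I$, $\zeta\in J$, $\eta\in R$ consider the elements
$$
\text{\rm(i) }[x_\alpha(\xi),z_\alpha(\zeta,\eta)],\quad
\text{\rm(ii) }y_\alpha(\xi,\zeta),\quad
\text{\rm(iii) }x_\alpha(\xi\zeta),\quad
\text{\rm(iv) }z_\alpha(\xi\zeta,\eta).
$$
The elements {\rm(i), (ii), (iii)} generate $[E(\Phi,R,I),E(\Phi,R,J)]$ as
a normal subgroup of $E(\Phi,R)$, and the elements {\rm(i), (ii), (iv)}
generate it as a group.
\end{The}

It turns out to be easier to prove the following stronger statement,
which is \cite[Theorem~1]{VZ2}.

\begin{The}[Vavilov--Zhang]\label{T:VZ}
Assume $(*)$, let $I,J$ be ideals of $R$, and fix a long root $\rho$. Then
the elements $y_\rho(\xi,\zeta)$ and $z_\alpha(\xi\zeta,\eta)$ with
$\alpha\in\Phi$, $\xi\in I$, $\zeta\in J$, $\eta\in R$ generate the group
$[E(\Phi,R,I),E(\Phi,R,J)]$.
\end{The}

The proof of Theorem~\ref{T:HVZ} in \cite{HVZ} starts from
Theorem~\ref{T:STV} and from lower and upper bounds for the level of the
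commutator subgroup. It then examines
$[x_\alpha(\xi),z_\beta(\zeta,\eta)]$ according to the position of $\alpha$
and $\beta$. The passage from normal generators to group generators uses
the standard commutator formula, which Taddei \cite{Taddei} and Vaserstein
\cite{Vas} proved by localisation. The two later papers build on this
theorem. In \cite{VZ1} the generators (i) are removed by calculations in
four rank $2$ configurations. In \cite{VZ2} the generators (ii) are reduced
to one root by five further lemmas on such configurations.

We go in the opposite direction. Make $\rho$ the highest root, and work
modulo the subgroup generated by the elements in Theorem~\ref{T:VZ}, which
is easily seen to be normal. Then $X_\rho(I)$ commutes with $E(\Phi,J)$ by
construction, and with the unitriangular group $U$ because $\rho$ is
highest. But $U$ and $E(\Phi,J)$ generate a group containing
$E(\Phi,R,J)$. So the centraliser of $E(\Phi,R,J)$ is a normal subgroup
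containing $X_\rho(I)$, and therefore it contains $E(\Phi,R,I)$.

We have not found this argument in the literature. The theorems themselves
are not new, and the three lemmas used below are versions of known facts.
We prove all of them in full and indicate their origin where they occur.

Section~\ref{S:prelim} lists the textbook facts that we assume.
Section~\ref{S:level} contains the level computation, which is the only
place where we distinguish types of root systems or use $(*)$. In
Section~\ref{S:STV} we show that conjugation by $U$ suffices and deduce
Theorem~\ref{T:STV}. Theorems~\ref{T:HVZ} and~\ref{T:VZ} are proved in
Section~\ref{S:main}, and Section~\ref{S:final} compares the proof with
the earlier ones.

\section{Preliminary facts}\label{S:prelim}

The facts (R1)--(R4) and formula \eqref{E:rank2} below are standard; see
\cite{Carter,Steinberg} and, for rings, \cite{Stein,VP}.

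\subsection{Notation}
Our conventions are ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. For
subgroups $F$ and $L$, the group generated by all ${}^gf$ with $f\in F$,
$g\in L$ is denoted by $F^L$. We abbreviate $X_\alpha(R)$ to $X_\alpha$.
In a simply laced system all roots are called long.

An order on $\Phi$ determines the set $\Phi^+$ of positive roots and the
set $\Pi$ of fundamental roots. The Weyl group $W$ is transitive on the
roots of each length. Hence every root is fundamental for some order, and
every long root is the highest root for some order. If $\alpha\in\Pi$ and
$w_\alpha$ is the corresponding reflection, then the automorphism
$-w_\alpha$ of $\Phi$ fixes $\pm\alpha$ and interchanges the remaining
positive roots with the remaining negative roots.

\subsection{Relations between root elements}
The signs $\pm$ in the following formulas do not depend on the ring
elements involved.

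\smallskip
(R1) $x_\alpha(\xi)x_\alpha(\zeta)=x_\alpha(\xi+\zeta)$.

\smallskip
(R2) For $\beta\ne\pm\gamma$ there are integers $N_{\beta\gamma ij}$ such
that
$$
[x_\beta(\xi),x_\gamma(\zeta)]=
\prod_{i,j\ge1,\ i\beta+j\gamma\in\Phi}
x_{i\beta+j\gamma}(N_{\beta\gamma ij}\xi^i\zeta^j).
$$

(R3) For each $w\in W$ there is an element
$n\in\langle X_{\pm\alpha}\mid\alpha\in\Pi\rangle$ such that
${}^nx_\delta(\xi)=x_{w\delta}(\pm\xi)$ for all $\delta\in\Phi$ and
$\xi\in R$. In particular, the $X_{\pm\alpha}$ with $\alpha\in\Pi$ generate
$E(\Phi,R)$.

\smallskip
Suppose that $\beta,\gamma$ is a base of a closed subsystem of type
$\rA_2$, $\rC_2$ or $\rG_2$, with $p=|\beta|^2/|\gamma|^2\in\{1,2,3\}$.
Then (R2) reads
\begin{equation}\label{E:rank2}
[x_\beta(\xi),x_\gamma(\zeta)]=
\prod_{k=1}^{p}x_{\beta+k\gamma}(\pm\xi\zeta^k)\cdot
x_{2\beta+3\gamma}(m\xi^2\zeta^3),
\end{equation}
where $m$ is an integer and the last factor is present only for $p=3$.

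\subsection{Unitriangular subgroups}
Given an order and a root $\alpha\in\Pi$, put
$$
U=\langle X_\delta\mid\delta\in\Phi^+\rangle,\qquad
U_\alpha=\langle X_\delta\mid\delta\in\Phi^+,\ \delta\ne\alpha\rangle .
$$
By (R2), both $X_\alpha$ and $X_{-\alpha}$ normalise $U_\alpha$.

\smallskip
(R4) Each element of $U$ is uniquely a product
$\prod_{\delta\in\Phi^+}x_\delta(\xi_\delta)$, with the factors in a fixed
sequence.

\smallskip
Applying the uniqueness over $R/A$, we see that an element of $U$ which is
trivial modulo an ideal $A$ belongs to $E(\Phi,A)$.

\section{Levels of normal subgroups}\label{S:level}

The following lemma will be applied twice, once for each inclusion in
Theorem~\ref{T:VZ}. It combines the lower bound for the level
\cite[Lemma~17]{HVZ0} with generation by long root elements, for which see
\cite{VZ1}. The two parts of $(*)$ are exploited in the same way as in
\cite{HVZ}.

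\begin{Lem}\label{L:level}
Assume $(*)$, and let $A,B$ be ideals of $R$. If a normal subgroup $K$ of
$E(\Phi,R)$ contains $[X_\rho(A),E(\Phi,B)]$ for some long root $\rho$,
then it contains $E(\Phi,R,AB)$.
\end{Lem}

\begin{proof}
By (R3), the hypothesis holds for every long root. By (R1) and (R3), it is
enough to show that $x_\alpha(\xi\zeta)\in K$ for one root $\alpha$ of each
length and for all $\xi\in A$, $\zeta\in B$.

If $\Phi\ne\rC_l$, the long roots contain a subsystem of type $\rA_2$, and
\eqref{E:rank2} with $p=1$ gives $X_\alpha(AB)\le K$ for all long
$\alpha$. This settles the simply laced case.

Now let a long root $\beta$ and a short root $\gamma$ form a base of a
subsystem of type $\rC_2$ or $\rG_2$. By \eqref{E:rank2},
$$
g(\xi,\zeta)=x_{\beta+\gamma}(\pm\xi\zeta)\,
x_{\beta+2\gamma}(\pm\xi\zeta^2)\in K,
$$
since the two further factors occurring for $\rG_2$ are long root elements
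of level $AB$. We claim that both factors of $g(\xi,\zeta)$ lie in $K$. It
suffices to check this for one of them.

\smallskip
$\bullet$ For $\rB_l$, $l\ge3$, and for $\rF_4$, the root $\beta+2\gamma$
is long and has been treated above.

\smallskip
$\bullet$ For $\rC_l$, $l\ge3$, choose the usual coordinates so that
$\beta+\gamma=e_1+e_2$ and $\beta+2\gamma=2e_1$. Then $x_{e_3-e_2}(1)$
commutes with the second factor, so $K$ contains
$[x_{e_3-e_2}(1),g(\xi,\zeta)]=x_{e_1+e_3}(\pm\xi\zeta)$. By (R3) it
contains the first factor.

\smallskip
$\bullet$ For $\rC_2$ and $\rG_2$, and any $r,\theta\in R$, the group $K$
contains
$$
g(r\theta\xi,\zeta)^{-1}g(r\xi,\theta\zeta)=
x_{\beta+2\gamma}\bigl(\pm r(\theta^2-\theta)\xi\zeta^2\bigr).
$$
By $(*)$ no maximal ideal contains all $\theta^2-\theta$, so $1$ is a sum
of elements $r(\theta^2-\theta)$. Hence $K$ contains the second factor.

\smallskip
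The claim takes care of the short root $\beta+\gamma$, and only the long
roots of $\rC_l$ remain. In that case $(*)$ gives
$\zeta=r\zeta^2+2s\zeta$ for some $r,s\in R$. Therefore
$$
x_{\beta+2\gamma}(\xi\zeta)=x_{\beta+2\gamma}(r\xi\zeta^2)\cdot
[x_{\beta+\gamma}(s\xi\zeta),x_\gamma(1)]^{\pm1},
$$
because $N_{\beta+\gamma,\gamma,1,1}=\pm2$. The right hand side lies in
$K$ by the claim.
\end{proof}

\section{Proof of Theorem~\ref{T:STV}}\label{S:STV}

The first equality in the next lemma is a weak form of a theorem of van
der Kallen \cite[Lemma~2.2]{vdK} and Stepanov \cite{Step}; see also
\cite[\S6]{VZ3}. We prove it directly, without Theorem~\ref{T:STV}, by
leaving out one pair of opposite roots. This is akin to the root
elimination of Voronetsky \cite{Vor}.

\begin{Lem}\label{L:U}
Let $A$ be an ideal of $R$. Fix an order on $\Phi$ and a root
$\alpha\in\Pi$, and put
$D=\langle X_\delta(A)\mid\delta\ne\pm\alpha\rangle$. Then
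$$
E(\Phi,R,A)=E(\Phi,A)^U=D^{U_\alpha}.
$$
In particular, taking $A=R$, the $X_\delta$ with $\delta\ne\pm\alpha$
generate $E(\Phi,R)$.
\end{Lem}

\begin{proof}
By (R2), the groups $X_{\pm\alpha}$ normalise $D$ as well as $U_\alpha$.
Hence $F=D^{U_\alpha}$ is normalised by $X_{\pm\alpha}$, and so also by
$U=U_\alpha X_\alpha$.

Let us show that $X_\sigma(A)\le F$ for $\sigma=\pm\alpha$. The root
$\alpha$ and a neighbour of it in the Dynkin diagram span an irreducible
subsystem $\Delta$ of rank $2$. For a base $\beta,\gamma$ of $\Delta$ as in
\eqref{E:rank2}, the roots $\beta+k\gamma$, $1\le k\le p$, represent all
root lengths of $\Delta$. So the base can be chosen with
$\sigma=\beta+k\gamma$ for such a $k$. Applying $-w_\alpha$ to it if
necessary, we may assume that $\gamma\in\Phi^+$. The roots other than
$\sigma$ that occur on either side of \eqref{E:rank2} differ from
$\pm\alpha$. Hence, for $\xi\in A$,
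$$
[x_\beta(\xi),x_\gamma(1)]=
x_\beta(\xi)\cdot{}^{x_\gamma(1)}x_\beta(-\xi)\in F,
$$
and in the expansion \eqref{E:rank2} of this commutator all factors other
than $x_\sigma(\pm\xi)$ lie in $D$. Thus $x_\sigma(\pm\xi)\in F$.

So $F$ contains $E(\Phi,A)$ and is normalised by $U$, whence
$F=E(\Phi,A)^U$. This group does not depend on $\alpha$. It is therefore
normalised by $X_{\pm\alpha}$ for all $\alpha\in\Pi$, and these generate
$E(\Phi,R)$. Hence $F=E(\Phi,R,A)$.
\end{proof}

Theorem~\ref{T:STV} follows by removing extreme roots one at a time, a
device taken from \cite[\S3]{Vor}.

\begin{proof}[Proof of Theorem~\ref{T:STV}]
Let $Z$ be the group generated by the $z_\alpha(\xi,\eta)$, so that
$E(\Phi,I)\le Z\le E(\Phi,R,I)$. Call a set $S\subseteq\Phi^+$ convex if it
contains every root in the convex cone that it spans, and put
$U(S)=\langle X_\beta\mid\beta\in S\rangle$. We prove by induction on $|S|$
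that $E(\Phi,I)^{U(S)}\le Z$ for convex $S$. By Lemma~\ref{L:U}, the case
$S=\Phi^+$ is the theorem.

We must show that ${}^ux_\delta(\xi)\in Z$ for $u\in U(S)$,
$\delta\in\Phi$, $\xi\in I$. If $S\subseteq\{-\delta\}$, this element is a
generator of $Z$. Otherwise some root $\beta\in S$ other than $-\delta$
spans an extreme ray of the cone, since a pointed polyhedral cone is
spanned by its extreme rays. Then $S'=S\setminus\{\beta\}$ is convex, and
$X_\beta$ normalises $U(S')$ by (R2). Write $u=u'x$ with $u'\in U(S')$ and
$x\in X_\beta$. As $\beta\ne-\delta$, we have
${}^xx_\delta(\xi)\in E(\Phi,I)$. Hence
${}^ux_\delta(\xi)\in E(\Phi,I)^{U(S')}\le Z$.
\end{proof}

\section{Proof of Theorems~\ref{T:HVZ} and~\ref{T:VZ}}\label{S:main}

In this section
$$
M=[E(\Phi,R,I),E(\Phi,R,J)],\qquad N=E(\Phi,R,IJ).
$$
Both groups are normal in $E(\Phi,R)$. The last lemma is
\cite[Theorem~2]{VZ2}. We follow the proof given there, with
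Lemma~\ref{L:U} in place of its case analysis.

\begin{Lem}\label{L:central}
For $\alpha\in\Phi$, $\xi\in I$, $\zeta\in J$, the element
$y=y_\alpha(\xi,\zeta)$ is central in $E(\Phi,R)$ modulo $N$.
\end{Lem}

\begin{proof}
In a matrix realisation of the Chevalley group,
$x_\alpha(\xi)=1+\xi a$ and $x_{-\alpha}(\zeta)=1+\zeta b$ for some
matrices $a,b$ over $R$. These two elements commute modulo $IJ$, so $y$ is
trivial modulo $IJ$.

Let $\delta\ne\pm\alpha$. Choose an order with $\alpha\in\Pi$ and, using
$-w_\alpha$ if necessary, with $\delta\in\Phi^+$. Since $y$ normalises
$U_\alpha$, the commutator $[y,x_\delta(\eta)]$ lies in $U$ for every
$\eta\in R$. It is trivial modulo $IJ$, so it lies in $N$ by (R4). By
Lemma~\ref{L:U}, such elements $x_\delta(\eta)$ generate $E(\Phi,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:VZ}]
Let $H$ be the group generated by the elements in the statement. Since
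$z_\alpha$ is additive in its first argument, Theorem~\ref{T:STV} shows
that the $z_\alpha(\xi\zeta,\eta)$ generate $N$. Hence $H$ is normal in
$E(\Phi,R)$ by Lemma~\ref{L:central}. Lemma~\ref{L:level} with
$(A,B)=(I,J)$ gives $N\le M$, and so $H\le M$.

For the converse, consider the centraliser of $E(\Phi,R,J)$ modulo $H$,
$$
K=\{g\in E(\Phi,R)\mid [g,h]\in H\text{ for all }h\in E(\Phi,R,J)\}.
$$
It is a normal subgroup of $E(\Phi,R)$, because $H$ and $E(\Phi,R,J)$ are.
Order $\Phi$ so that $\rho$ is the highest root, and let $\xi\in I$.

\smallskip
$\bullet$ The element $x_\rho(\xi)$ commutes with $U$, since
$i\rho+j\delta$ is not a root for $\delta\in\Phi^+$ and $i,j\ge1$.

\smallskip
$\bullet$ It commutes with $E(\Phi,J)$ modulo $H$. Indeed, for
$\zeta\in J$ the commutator $[x_\rho(\xi),x_\delta(\zeta)]$ equals
$y_\rho(\xi,\zeta)$ if $\delta=-\rho$, and otherwise it lies in $N$ by (R1)
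and (R2).

\smallskip\noindent
So $x_\rho(\xi)$ commutes modulo $H$ with $E(\Phi,J)^U$, which is
$E(\Phi,R,J)$ by Lemma~\ref{L:U}. Thus $K$ contains $X_\rho(I)$ and, being
normal, also $[X_\rho(I),E(\Phi,R)]$. Lemma~\ref{L:level} with
$(A,B)=(I,R)$ now gives $E(\Phi,R,I)\le K$, which says that $M\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:HVZ}]
The elements (i) and (ii) lie in $M$ by definition, and the elements (iii)
and (iv) lie in $N\le M$. The list (i), (ii), (iv) includes the generators
of Theorem~\ref{T:VZ}, so it generates $M$. Each element (iv) is conjugate
in $E(\Phi,R)$ to an element (iii), so the normal closure of the list (i),
(ii), (iii) is $M$ as well.
\end{proof}

\section{Final remarks}\label{S:final}

$\bullet$ Three ingredients of the proof in \cite{HVZ} have disappeared:
the standard commutator formula, the level bound for the commutator of two
principal congruence subgroups, and the study of
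$[x_\alpha(\xi),z_\beta(\zeta,\eta)]$. The last of these is what produced
the generators (i). Here Theorem~\ref{T:STV} is applied only to the ideal
$IJ$, and never to $I$ or $J$, so those commutators do not arise.

\smallskip
$\bullet$ The Main Lemma of \cite{VZ1} and the congruences between the
elements $y_\alpha(\xi,\zeta)$ for different roots in
\cite[\S\S3--5]{VZ2} are not needed for Theorem~\ref{T:VZ}. Their work is
done by the normality of the centraliser $K$.

\smallskip
$\bullet$ The earlier calculations also give information beyond the
generation theorems, namely the explicit congruences just mentioned and
the inclusion $E(\Phi,R,IJ)\le[E(\Phi,I),E(\Phi,J)]$ of \cite{HVZ}. We
neither use nor reprove these results.

\end{document}
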